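\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}

\title{A Short Proof of Path Coupling with Stopping Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bordewich, Dyer and Karpinski on path
coupling with stopping times. We add up variation distances over a window of
time and apply optional stopping once. The argument needs no branching
process, no auxiliary metric and no appeal to the path coupling theorem, and
it uses the stopping time only through its mean. We also give a short proof
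of their application to independent sets in hypergraphs.
\end{abstract}

\section{Introduction}

The path coupling method of Bubley and Dyer~\cite{BD97} proves rapid mixing
when two copies of a Markov chain, started in adjacent states, move closer on
average in one step. Sometimes they move closer only if we wait for a
suitable stopping time. This was first exploited by Dyer, Goldberg,
Greenhill, Jerrum and Mitzenmacher~\cite{DGGJM01}, and Hayes and
Vigoda~\cite{HV07} proved a general theorem. The subject of this note is the
main theorem of Bordewich, Dyer and Karpinski~\cite[Theorem~2.1]{BDK05a},
which gives a sharper bound when one stops at the first change in distance.
Its original proof follows a branching family of dependent games, splits the
generations into early and late ones, and controls the early ones by a
Chernoff bound.

The simplest earlier proof that we know is due to the same
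authors~\cite[Section~2.1]{BDK05b}. They give each adjacent pair a new length,
built from its expected distance at the stopping time, and extend these
lengths to a metric by shortest paths. They then prove a contraction lemma
for this metric, apply the path coupling theorem, and convert back to the old
metric. A further tail estimate sharpens the logarithmic factor.

Our proof of Theorem~\ref{stopping} below omits all of these steps. It uses
three elementary properties of variation distance and the optional stopping
theorem. In particular, the coupling is run only from one adjacent pair and
only up to the stopping time, so couplings never have to be composed along a
path. The resulting bound implies that of~\cite{BDK05a}, and agrees with the
sharpened bound of~\cite{BDK05b} up to a constant factor. Thus our
contribution is the proof.

The ingredients have precedents. Summing differences of transition
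probabilities over time, and estimating the sum by a coupling, is familiar
from Stein's method; see, for example,~\cite{RR19}. Deducing exponential
decay from a bounded sum is the idea behind Datko's theorem on
semigroups~\cite{D70}. A recursion on the worst adjacent pair, for the
probability of not having coalesced and with a bounded stopping time, is used
by Olesker-Taylor~\cite[Section~5.1.2]{O20}.

Section~\ref{sec:intuit} explains the idea, and Section~\ref{sec:stopping}
gives the complete proof. Section~\ref{sec:indsets}, on which nothing else
depends, treats the application to hypergraph independent sets.

\subsection{Intuition}\label{sec:intuit}

Let $\delta_t(x,y)$ be the variation distance at time $t$ between the chains
started at $x$ and at $y$. If we run a coupling to a stopping time $T$, we
are led to $\delta_{t-T}(X_T,Y_T)$. This is awkward to estimate, because the
time index is now random, and is correlated with the distance between $X_T$
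and $Y_T$.

The remedy is to use a quantity which hardly notices a shift in time, namely
the sum $\delta_t+\cdots+\delta_{t+k}$. Moving this window by one step costs
at most one term, so moving it by $T$ steps costs $\e[T]$ terms on average,
however long the window is. Contraction at time $T$ then bounds the sum
independently of $k$. Since its terms decrease, the last of them must be
small.

\section{Path coupling with a stopping time}\label{sec:stopping}

Let $\M$ be a Markov chain on a finite set $\Omega$, with transition matrix
$P$ and stationary distribution $\pi$. Write $\|\cdot\|$ for the total
variation norm. For $0<\eps<1$, the mixing time $\tau(\eps)$ is the least $t$
such that $\|P^t(x,\cdot)-\pi\|\leq\eps$ for all $x$.

Let $\dd$ be an integer valued metric on $\Omega$ with diameter $D_1\geq1$,
and let $S$ be the set of pairs at distance $1$. A \emph{path coupling} has
its usual meaning: any $x,y\in\Omega$ are joined by a path of $\dd(x,y)$
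pairs from $S$, and for each $(x,y)\in S$ we are given a coupling of
$P(x,\cdot)$ and $P(y,\cdot)$. From $(X_0,Y_0)\in S$, these couplings define
$(X_s,Y_s)$ up to the time $T=\min\{s:\dd(X_s,Y_s)\neq1\}$.

\begin{thm}\label{stopping}
Let $p>0$ and $\alpha<1$. Suppose that $\M$ has a path coupling which
satisfies, from every starting pair in $S$,
\begin{enumerate}
\item[(i)] $\e[T]\leq 1/p$,
\item[(ii)] $\e[\dd(X_T,Y_T)]\leq\alpha$.
\end{enumerate}
Then
\[
\tau(\eps)\ \leq\ \frac{3}{p(1-\alpha)}\,\ln\Big(\frac{2D_1}{\eps}\Big).
\]
\end{thm}

\begin{proof}
Let $\delta_t(x,y)=\|P^t(x,\cdot)-P^t(y,\cdot)\|$ and $h_t=\max_S\delta_t$.
The function $\delta_t$ obeys the triangle inequality. It is nonincreasing in
$t$, since applying $P$ cannot increase variation distance. Also, for
$(X_0,Y_0)=(x,y)\in S$, we have
$P^{t+1}(x,\cdot)-P^{t+1}(y,\cdot)=\e[P^t(X_1,\cdot)-P^t(Y_1,\cdot)]$, and
taking norms gives
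\begin{equation}\label{step}
\delta_{t+1}(x,y)\ \leq\ \e[\delta_t(X_1,Y_1)].
\end{equation}

We show that $h_t$ halves every $k=\lfloor 2/(p(1-\alpha))\rfloor$ steps. Fix
$t$, and put
\[
W=\delta_t+\delta_{t+1}+\cdots+\delta_{t+k},\qquad W^*=\max_S W.
\]
By the triangle inequality along a path, $W\leq W^*\dd$ on all pairs.
Bounding the first term of $W$ by $h_t$, and the others by~\eqref{step}, we
get
\begin{equation}\label{drift}
W(x,y)\ \leq\ h_t+\e[W(X_1,Y_1)]\qquad\text{for all }(x,y)\in S.
\end{equation}
So $W(X_s,Y_s)+s\,h_t$ is a submartingale up to time $T$. Its increments are
bounded and $\e[T]<\infty$, so optional stopping gives
\begin{equation}\label{stop}
W(x,y)\ \leq\ h_t\,\e[T]+\e[W(X_T,Y_T)]\ \leq\ h_t/p+\alpha W^*.
\end{equation}
Maximise the left side over $S$ and rearrange. Since $\delta_{t+k}$ is the
smallest term of $W$, we obtain
\[
(k+1)\,h_{t+k}\ \leq\ W^*\ \leq\ \frac{h_t}{p(1-\alpha)},
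\]
and hence $h_{t+k}\leq h_t/2$.

As $h_0\leq1$, it follows that $h_{jk}\leq2^{-j}$. Since $\pi$ is an average
of the rows of $P^{jk}$,
\[
\|P^{jk}(x,\cdot)-\pi\|\ \leq\ \max_y\delta_{jk}(x,y)\ \leq\ D_1h_{jk}
\ \leq\ D_12^{-j}.
\]
Therefore $\tau(\eps)\leq k\lceil\log_2(D_1/\eps)\rceil\leq
k\log_2(2D_1/\eps)$, and the theorem follows from $2/\ln2<3$.
\end{proof}

\begin{rem}
Theorem~\ref{stopping} contains~\cite[Theorem~2.1]{BDK05a} at full strength.
That theorem assumes~(ii) and $\Pr(T=t\mid T\geq t)\geq p$ for every
$t\geq1$. The latter gives $\Pr(T>t)\leq(1-p)^t$, and so implies~(i). Its
conclusion is
\[
\tau(\eps)\ \leq\ \frac{3}{p(1-\alpha)}\,\ln(eD_2)\,
\ln\Big(\frac{2D_1}{\eps(1-\alpha)}\Big),
\]
where the integer $D_2$ is the largest possible value of $\dd(X_T,Y_T)$. This
expression is defined when $D_2\geq1$, and it is then at least our bound,
because $\ln(eD_2)\geq1$ and $0<1-\alpha\leq1$. Finiteness of $\Omega$ is
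inessential: for countable $\Omega$ of finite diameter, replace maxima by
suprema.
\end{rem}

\begin{rem}
Under the hypotheses of~\cite{BDK05a}, the sharpened bound
of~\cite[Theorem~2.4]{BDK05b} is
$\frac{2-\alpha}{p(1-\alpha)}\ln(2eD_1/\eps)$. This has the same order as
ours, with a smaller leading constant. That paper also shows that some metric
contracts in a single step, which our argument does not address.
\end{rem}

\begin{rem}
The proof adapts to other stopping times. Suppose that a Markovian coupling
is defined on all pairs, and that from each pair in $S$ it has a stopping
time $T$ of finite mean which satisfies~(ii) and
$\e\big[\sum_{s<T}\dd(X_s,Y_s)\big]\leq 1/p$. Then~\eqref{drift} holds for
all pairs, with $h_t\,\dd(x,y)$ in place of $h_t$. Optional stopping again
gives $W(x,y)\leq h_t/p+\alpha W^*$ on $S$, so the same bound on $\tau(\eps)$
follows. Other bounds for general stopping times are given
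in~\cite[Corollary~4]{HV07} and~\cite[Section~2.2]{BDK05b}.
\end{rem}

\section{Independent sets in hypergraphs}\label{sec:indsets}

Let $\CH$ be a hypergraph with $n$ vertices and maximum degree $\Delta\geq1$.
A set of vertices is \emph{independent} if it contains no edge. Given
$\lambda>0$, put $\theta=\lambda/(1+\lambda)$. In one step, the Glauber
dynamics $\M(\CH)$ selects a vertex $v$ uniformly at random. With probability
$\theta$ it attempts to insert $v$ into the current independent set,
succeeding if the result is independent, and with probability $1-\theta$ it
deletes $v$ if present. The stationary probability of $I$ is proportional to
$\lambda^{|I|}$. The following is~\cite[Theorem~3.1]{BDK05a}.

\begin{thm}\label{indsets}
Fix $\lambda$ and $\Delta$. If every edge of $\CH$ has at least
$2\lambda\Delta+1$ vertices, then $\M(\CH)$ satisfies
$\tau(\eps)=O(n\log(n/\eps))$.
\end{thm}

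For $\lambda=1$, weaker conditions on the edge size are now known to
suffice~\cite{BDK05b,HSZ19}. We keep the coupling and the union bound
of~\cite{BDK05a}, but replace the system of linear equations solved there by
a ratio of two probabilities.

\subsection{A single edge}

Let $m=\lceil2\lambda\Delta\rceil+1$, so every edge has at least $m$
vertices, and let
\[
\mu\ =\ \sum_{j=0}^{m-1}j\theta^j\bigg/\sum_{j=0}^{m-1}\theta^j.
\]
This is the mean of a geometric variable conditioned to be less than $m$.
Hence $\mu<\theta/(1-\theta)=\lambda$.

\begin{lem}\label{edge}
Let $X_t$ be a copy of $\M(\CH)$, and let $F$ be a set of $m-1$ vertices with
$F\not\subseteq X_0$. Let $w\notin F$, and let $\sigma$ be the first step at
which $w$ is selected. Then
\[
\Pr(F\subseteq X_t\text{ for some }t<\sigma)\ \leq\ \frac{\mu}{m-1}.
\]
\end{lem}

\begin{proof}
Let $Z_t$ start from $X_0$ and make the same choices as $X_t$, but let all
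its insertions succeed. Then $X_t\subseteq Z_t$, so it is enough to bound the
probability $q$ that $F\subseteq Z_t$ for some $t<\sigma$.

The vertices of $F\cup\{w\}$ are first selected in a uniformly random order.
So the number $J$ of vertices of $F$ selected before $w$ is uniform on
$\{0,\ldots,m-1\}$. Given the selections, each of these $J$ vertices lies in
$Z_\sigma$ independently with probability $\theta$. From a starting state
containing $F$, the event $F\subseteq Z_\sigma$ would therefore have
probability $\e[\theta^J]$. From $X_0$, this event also requires a fixed
vertex of $F\setminus X_0$ to be selected before $w$, which has probability
$J/(m-1)$ given $J$. The strong Markov property, at the first time that $Z_t$
contains $F$, now gives
\[
q\,\e[\theta^J]\ \leq\ \Pr(F\subseteq Z_\sigma)\ \leq\
\frac{\e[J\theta^J]}{m-1}.
\]
Dividing by $\e[\theta^J]$ proves the lemma.
\end{proof}

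\subsection{The distance at the stopping time}

\begin{proof}[Proof of Theorem~\ref{indsets}]
Let $\dd$ be Hamming distance. Two independent sets are joined by a shortest
path through their intersection, and $D_1\leq n$. Let $Y_0=X_0\cup\{w\}$ with
$w\notin X_0$, and let both copies make the same choices. For $t<T$ we have
$Y_t=X_t\cup\{w\}$, and selecting $w$ makes the copies equal. Hence
$\e[T]\leq\e[\sigma]=n$.

The only other way for the distance to change is that an insertion succeeds
in $X$ and fails in $Y$. In that case $T<\sigma$, the new distance is $2$,
and $e\setminus\{w\}\subseteq X_T$ for some edge $e$ containing $w$. Since
$Y_0$ is independent, each of the at most $\Delta$ edges $e$ containing $w$
has a subset $F\subseteq e\setminus\{w\}$ of size $m-1$ with
$F\not\subseteq X_0$. By Lemma~\ref{edge} and a union bound,
\[
\e[\dd(X_T,Y_T)]\ \leq\ \frac{2\Delta\mu}{m-1}\ \leq\ \frac{\mu}{\lambda}
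\ <\ 1.
\]
Theorem~\ref{stopping} gives
$\tau(\eps)\leq\frac{3\lambda}{\lambda-\mu}\,n\ln(2n/\eps)$, and $\mu$
depends only on $\lambda$ and $\Delta$.
\end{proof}

\section{Conclusions}

The stopping time theorem of~\cite{BDK05a} comes down to the single
inequality~\eqref{stop}, in which the two hypotheses appear in separate
terms. For this reason neither the tail of $T$, nor its correlation with the
final distance, nor the largest value of that distance has to be estimated.
The colouring application in~\cite{BDK05a} uses the theorem only through its
statement, so Theorem~\ref{stopping} may be substituted there as well.

\end{document}
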